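# On the exact range of outside guessing of clubs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V\subseteq W$ be models of set theory, and let $\kappa$ be inaccessible in $V$ and a singular cardinal of cofinality $\theta$ in $W$. Džamonja and Shelah showed that if $\kappa^+$ is preserved and the club filter of $V$ on $\kappa$ has $\kappa^+$ generators, then some club of $W$ is almost contained in all clubs of $V$. We determine how far the bound on the number of generators can be raised.

In the first section we raise it to $\kappa^{++}$ with no further assumption, and to any cardinal below $\kappa^{+\theta^+}$ if cardinals are preserved. For $\kappa^+$-cc extensions we remove it altogether, with no restriction on $2^\theta$.

In the other two sections we show, from large cardinals, that both bounds are optimal already for $\theta=\aleph_0$. Guessing can fail with $2^\kappa=\kappa^{+3}$ and $\kappa^+$ preserved. It can also fail with $2^\kappa=\kappa^{+\omega_1+1}$ in a generic extension which preserves all cardinals and singularizes only $\kappa$.

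## §0. Introduction

Suppose that $\kappa$ is regular and uncountable in $V$ and has cofinality $\theta<\kappa$ in $W\supseteq V$. We call the clubs of $\kappa$ lying in $V$ *old*. A *guessing club* is a club $C\in W$ of $\kappa$, of order type $\theta$, such that $C\setminus E$ is bounded for every old club $E$. Such objects are also known as pseudo-Prikry sequences. Put
$$\lambda=\mathrm{cf}(\mathrm{Club}(\kappa),\supseteq)^V.$$
Our starting point is the following.

**Theorem A (Džamonja and Shelah [DjSh, 2.0]).** Assume that $\kappa$ is weakly inaccessible in $V$ and a singular cardinal in $W$, that $\kappa^+$ is preserved, and that $\lambda=\kappa^+$. *Then* there is a guessing club. Its non-accumulation points may be required to have cofinality above any given $\gamma<\kappa$.

Gitik [Gi1] independently obtained guessing when $2^\theta<\kappa$ and the old club filter is generated by an almost decreasing sequence of suitable length. In [DjSh, 2.2] the bound on $\lambda$ is traded for a covering property together with a bound on $2^{\aleph_0}$, or on the cofinality of the club filter on $\theta$. Magidor and Sinapova [MS] removed the inaccessibility from Theorem A. They, Gitik [Gi2] and Lambie-Hanson [LH] also treated the case in which an interval of regular cardinals is singularized. For clubs of $\kappa$ this gives:

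**Theorem B (Lambie-Hanson [LH, §4]).** Assume that $\nu\ge\kappa$ is regular in $V$, that $(\nu^+)^V$ is preserved, and that all $V$-regular cardinals in $[\kappa,\nu]$ have cofinality $\theta<|\kappa|=|\nu|$ in $W$. Assume also that $\nu<\kappa^{+\omega}$, or that $\theta=\aleph_0$ and $\nu<\kappa^{+\omega_1}$. *Then* any sequence in $V$ of $\nu^+$ old clubs is diagonalized by a $\theta$-sequence in $W$, whose terms have cofinalities tending to $|\kappa|$.

Here the guessed family has only $|\kappa|^+$ members in $W$. The counterexamples known to us, those of [Gi2], collapse $\kappa^+$. It is therefore natural to ask whether the assumption on $\lambda$ can simply be deleted from Theorem A, at least when all cardinals are preserved. We show that it cannot, and we find the best bounds that can replace it. For $\kappa$ a cardinal of $W$, our results are as follows.

| Assumption on $V\subseteq W$ | A guessing club exists (§1) | There may be none ($\theta=\aleph_0$) |
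|---|---|---|
| $\kappa^+$ is preserved | if $\lambda\le\kappa^{++}$ | if $\lambda=\kappa^{+3}$ (§2) |
| cardinals are preserved | if $\lambda<\kappa^{+\theta^+}$ | if $\lambda=\kappa^{+\omega_1+1}$ (§3) |
| $\kappa^+$-cc extension | always | |

As $\mathrm{cf}^V(\lambda)>\kappa$, the value $\kappa^{+\omega_1}$ does not occur. So for $\theta=\aleph_0$ there is no gap between the two columns.

The positive results come from showing that the trace of the old club filter on a set of size $\theta$ has only $\theta$ generators. For the negative results we alter $\aleph_1$ Cohen functions along a Prikry sequence, at a set of coordinates which the inner model cannot cover.

**Notation 0.0.** (0) Our models are transitive models of ZFC containing all ordinals, unless they are visibly sets. In an inclusion $V\subseteq W$, the smaller model is a class of the larger.

(1) In §1 the cardinals $\kappa^{+\alpha}$ are computed in $V$. All other unmarked cardinalities, cofinalities and successors are computed in $W$.

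(2) A set is *small* if it is contained in some $Z\in V$ with $|Z|^V<\kappa$. The intersection of a small family of old clubs contains an old club.

(3) $\mathrm{nacc}(C)=\{\alpha\in C:\sup(C\cap\alpha)<\alpha\}$.

(4) Stronger conditions are smaller. $\mathrm{Add}(\kappa,Y)$ consists of the partial functions from $Y\times\kappa$ to $\kappa$ of size $<\kappa$. A forcing is $\sigma$-closed, for a cardinal $\sigma$, if decreasing sequences of length $<\sigma$ have lower bounds.

## §1. On traces of old clubs

**Theorem 1.0.** Assume that $\kappa$ is regular in $V$ and $\theta=\mathrm{cf}(\kappa)<|\kappa|$.

(1) There is a guessing club in each of the following cases.

- (a) $\lambda\le\kappa^{++}$ and $\mathrm{cf}(\kappa^+)>\theta^+$.
- (b) $\lambda<\kappa^{+\theta^+}$, and no $V$-regular cardinal in $(\kappa,\lambda]$ has cofinality $\theta^+$, $\theta^{++}$ or $\theta^{+3}$.
- (c) Every subset of $\lambda$ of size $\theta^+$ is contained in a member of $V$ of $V$-cardinality $\kappa$.

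(2) Assume that $\kappa$ is a cardinal in $W$, and that one of the following holds.

- (b′) $\theta=\aleph_0$, $\lambda<\kappa^{+\omega_1}$, and the $V$-cardinals in $(\kappa,\lambda]$ are preserved.
- (c′) The covering in (c) holds for all subsets of $\lambda$ of size $<\kappa$.

*Then* there is a guessing club $C$ with $\mathrm{cf}(\alpha)>\sup(C\cap\alpha)$ for all $\alpha\in\mathrm{nacc}(C)$.

**Remark 1.1.** Suppose that $\kappa$ remains a cardinal. Then (a) covers the first row of the table, and (c) and (c′) hold in every $\kappa^+$-cc extension. The $V$-regular cardinals in $(\kappa,\kappa^{+\theta^+})$ are successors, so they stay regular if cardinals are preserved. Hence (b) covers the second row. The assumptions of Theorem A imply (c′), so all of Theorem A is included.

Fix a sequence $\langle E_\alpha:\alpha<\lambda\rangle\in V$ of old clubs such that every old club contains one of them. We shall often use the following observation.

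$(\dagger)$ If $Y\in V$ and $|Y|^V\le\kappa$, then $Y$ is the union of an increasing $\theta$-sequence of small sets, and every small subset of $Y$ is contained in one of them.

To see this, enumerate $Y$ in $V$ in type at most $\kappa$, and cut the enumeration along a cofinal $\theta$-sequence in $\kappa$.

**Definition 1.2.** Let $S\subseteq\kappa$. A family $\mathcal A$ of old clubs is *$S$-bounded* if there is a family $\mathcal D$ of at most $\theta$ old clubs such that each $E\in\mathcal A$ contains $S\cap D$ for some $D\in\mathcal D$. We call $S$ *tame* if the family of all old clubs is $S$-bounded.

A union of $\theta$ many $S$-bounded families is $S$-bounded, and so is any small family. The next two lemmas reduce the theorem to tameness, under the assumption

$(\ast)$ every subset of $\lambda$ of size $\theta^+$ has an infinite small subset.

**Lemma 1.3.** Assume $(\ast)$, and let $\mu$ be a cardinal with $\theta\le\mu<|\kappa|$. *Then* some $S\subseteq\kappa$ of size $\le\mu$, consisting of ordinals of cofinality $>\mu$, meets every old club.

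**Proof.** Suppose not, and let $\chi$ be large. Choose an increasing sequence $\langle M_\xi:\xi<\theta^+\rangle$ of elementary submodels of $H(\chi)$ of size $\mu$, and ordinals $\alpha_\xi<\lambda$, such that:

- $(\mu+1)\cup\{\kappa\}\subseteq M_0$, so that $M_0\cap\kappa$ is cofinal in $\kappa$;
- $E_{\alpha_\xi}$ contains no member of $M_\xi$ of cofinality $>\mu$;
- $E_{\alpha_\xi}\in M_{\xi+1}$.

By $(\ast)$ there are $\xi_0<\xi_1<\cdots$ such that $\{\alpha_{\xi_n}:n<\omega\}$ is small. Then $\bigcap_nE_{\alpha_{\xi_n}}$ contains an old club, so it has an element $\gamma\notin\bigcup_nM_{\xi_n}$.

The ordinals $\beta_n=\min((M_{\xi_n}\cap\kappa)\setminus\gamma)$ are non-increasing. Fix $n$ with $\beta_n=\beta_{n+1}=\beta$, and let $E=E_{\alpha_{\xi_n}}$. Since $M_{\xi_n}$ misses the nonempty interval $[\gamma,\beta)$, we have $\mathrm{cf}(\beta)>\mu$. Hence $\beta\notin E$. But then $\sup(E\cap\beta)$ belongs to $M_{\xi_{n+1}}\cap[\gamma,\beta)$, which is empty. $\bigstar_{1.3}$

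**Lemma 1.4.** Assume $(\ast)$.

(1) If all subsets of $\kappa$ of size $\le\theta$ are tame, *then* there is a guessing club.

(2) Suppose that $\kappa$ is a cardinal, that all its subsets of size $<\kappa$ are tame, and that any intersection of fewer than $\theta$ old clubs contains an old club. *Then* the conclusion of 1.0(2) holds.

**Proof.** (1) If $\theta>\aleph_0$, let $S=\{s_i:i<\theta\}$ be an increasingly enumerated club of $\kappa$, with tameness witnessed by $\langle D_i:i<\theta\rangle$. Then $\{s_i:s_i\in D_j\text{ for all }j<i\}$ is a guessing club.

If $\theta=\aleph_0$, take $S$ from 1.3 with $\mu=\aleph_0$, and let $\langle D_n:n<\omega\rangle$ witness its tameness. Since $S$ meets all tails of old clubs, we can choose $t_n\in S\cap D_0\cap\dots\cap D_n$ increasing and cofinal in $\kappa$. These points form a guessing club.

(2) Let $\langle\mu_j:j<\theta\rangle$ be cardinals $\ge\theta$ increasing to $\kappa$, and let $S_j$ be given by 1.3 for $\mu_j$. Diagonalizing as in the last paragraph, now in $\theta$ steps, we get a cofinal $T_j\subseteq S_j$ of order type $\theta$ which is almost contained in every old club.

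Let $\langle D_i:i<\theta\rangle$ witness that $\bigcup_jT_j$ is tame. We choose $t_i$ by recursion on $i<\theta$. Take $j\ge i$ with $\mu_j>\sup_{l<i}t_l$, and take $t_i\in T_j\cap\bigcap_{l\le i}D_l$. Then $\mathrm{cf}(t_i)>\mu_j>\sup_{l<i}t_l$, and the closure of $\{t_i:i<\theta\}$ in $\kappa$ is as required. $\bigstar_{1.4}$

We now give two criteria for tameness.

**Lemma 1.5.** Let $\mu\ge\theta$ be a cardinal. Assume that:

- (i) for each $X\subseteq\lambda$ of size $\le\mu$ there are $\theta$ small sets such that every small subset of $X$ is contained in one of them;
- (ii) every one-to-one $\mu^+$-sequence in $\lambda$ has a subsequence of length $\mu^+$ all of whose proper initial segments have small range.

*Then* every $S\subseteq\kappa$ of size $\le\mu$ is tame.

**Proof.** Suppose that $S$ is not tame. We choose $x_\xi<\lambda$ for $\xi<\mu^+$. Apply (i) to $X=\{x_\eta:\eta<\xi\}$. This gives $\theta$ old clubs $D_i$ such that, for each small $Z\subseteq X$, some $D_i$ is contained in $\bigcap_{\alpha\in Z}E_\alpha$. Choose $x_\xi$ so that $S\cap D_i\not\subseteq E_{x_\xi}$ for all $i$. In particular $x_\xi\notin X$.

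Let $B\subseteq\mu^+$ index a subsequence as in (ii). For each $\xi\in B$ there is a point
$$s_\xi\in\Bigl(S\cap\bigcap_{\eta\in B\cap\xi}E_{x_\eta}\Bigr)\setminus E_{x_\xi}.$$
These $\mu^+$ points of $S$ are distinct, a contradiction. $\bigstar_{1.5}$

Past $\kappa^{+\omega}$ we have no direct way to verify (i), and we use instead Shelah's club guessing theorem ([Sh-g, III], or [AM, §2]). It says that for regular $\rho$ there is a sequence $\langle C_\delta:\delta<\rho^{++},\ \mathrm{cf}(\delta)=\rho\rangle$, with $C_\delta$ a club of $\delta$ of order type $\rho$, such that every club of $\rho^{++}$ contains some $C_\delta$. The idea of letting a guessing sequence of $W$ land inside a short club of $V$ is taken from [AM, 2.19], as applied in [LH].

**Lemma 1.6.** Let $\mu\ge\theta$ be a cardinal. Assume that $\lambda<\kappa^{+\theta^+}$, and that no $V$-regular cardinal in $(\kappa,\lambda]$ has cofinality in $(\theta,\mu^{+3}]$. *Then* $(\ast)$ holds, and every $S\subseteq\kappa$ of size $\le\mu$ is tame.

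**Proof.**

**Fact 1.6.a.** For each $V$-cardinal $\nu\in[\kappa,\lambda]$ there is a family $P_\nu\in V$, with $|P_\nu|^V\le\nu$, of small subsets of $\nu$ such that every $X\subseteq\nu$ of size $\le\mu^{+3}$ is covered by $\theta$ members of $P_\nu$.

**Proof.** We define the families in $V$. Let $P_\kappa=\kappa$, and take unions at limit cardinals. If $\tau=(\nu^+)^V$, fix surjections $e_y:\nu\to y$ for $0<y<\tau$, and let
$$P_\tau=\{e_y[Z]:0<y<\tau,\ Z\in P_\nu\}.$$
Every $V$-cardinal in $[\kappa,\lambda]$ has cofinality $\le\theta$ or $>\mu^{+3}$, and the first alternative holds for $\kappa$ and for the limit cardinals. So each subset of it of size $\le\mu^{+3}$ is a union of $\theta$ bounded sets. The covering property follows by induction. $\bigstar_{1.6.a}$

This gives $(\ast)$. Now fix $S$ of size $\le\mu$. By 1.6.a, any family of at most $\mu^{+3}$ old clubs is $S$-bounded. Hence:

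$(\ddagger)$ a union of at most $\mu^{+3}$ many $S$-bounded families is $S$-bounded.

We prove by induction on the $V$-cardinals $\tau\in[\kappa,\lambda]$ that every sequence $\langle F_\alpha:\alpha<\tau\rangle\in V$ of old clubs is $S$-bounded. The case $\tau=\lambda$ is the lemma. If $\mathrm{cf}(\tau)\le\theta$, the sequence is a union of $\theta$ proper initial segments, each of which is small or covered by the induction hypothesis. So assume that $\tau=(\nu^+)^V$ and $\mathrm{cf}(\tau)>\mu^{+3}$, and suppose that the sequence is not $S$-bounded.

Let $\rho=\mu^+$, let $\langle C_\delta\rangle$ be a club guessing sequence on $\rho^{++}$, and let the $e_y$ be as above. We construct ordinals $x_\xi,y_\xi<\tau$ for $\xi<\rho^{++}$, with $y_0=1$ and $\langle y_\xi\rangle$ increasing and continuous.

Suppose that $y_\xi$ is defined. For each $\delta$ such that $\{y_\eta:\eta\in C_\delta,\ \eta\le\xi\}$ is small, cover this set by a small $Y_{\delta,\xi}\subseteq\tau\setminus\{0\}$ lying in $V$. For $Z\in P_\nu$ consider the old club
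$$D_{\delta,\xi,Z}=\bigcap\{F_{e_y(z)}:y\in Y_{\delta,\xi},\ z\in Z\}.$$
For fixed $\delta$ these clubs form a family in $V$ of $V$-cardinality $\le\nu$, which is $S$-bounded by the induction hypothesis. By $(\ddagger)$ the union of these families over all $\delta$ is $S$-bounded. So there is $x_\xi<\tau$ such that
$$S\cap D_{\delta,\xi,Z}\not\subseteq F_{x_\xi}\quad\text{whenever }D_{\delta,\xi,Z}\text{ is defined.}$$
Let $y_{\xi+1}=\max(x_\xi,y_\xi)+1$.

Let $y^*=\sup_\xi y_\xi<\tau$. The $V$-regular cardinal $\mathrm{cf}^V(y^*)$ has cofinality $\mu^{+3}$ in $W$, so it is below $\kappa$. Thus $y^*$ has a small club in $V$. By club guessing there is $\delta$ such that all $y_\eta$ with $\eta\in C_\delta$ lie in this club. In particular $Y_{\delta,\xi}$ is defined for every $\xi$.

For $\xi\in C_\delta$ let $\xi'$ be the next element of $C_\delta$, and write $x_\xi=e_{y_{\xi'}}(z_\xi)$ with $z_\xi<\nu$. By 1.6.a there is $Z\in P_\nu$ such that $B=\{\xi\in C_\delta:z_\xi\in Z\}$ has size $\rho$. If $\eta<\xi$ are in $B$, then $\eta'\le\xi$, so $y_{\eta'}\in Y_{\delta,\xi}$ and $D_{\delta,\xi,Z}\subseteq F_{x_\eta}$. Hence points $s_\xi\in(S\cap D_{\delta,\xi,Z})\setminus F_{x_\xi}$, chosen for $\xi\in B$, are distinct. This contradicts $|S|<\rho$. $\bigstar_{1.6}$

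**Proof of 1.0.** In case (b) use 1.6 with $\mu=\theta$, and 1.4(1). In case (b′) use 1.6 for all infinite $\mu<\kappa$, and 1.4(2).

In case (c), $(\dagger)$ gives (i) and (ii) of 1.5 for $\mu=\theta$, and (ii) implies $(\ast)$. So 1.4(1) applies. In case (c′) the same holds for all $\mu\in[\theta,\kappa)$. Moreover, by $(\dagger)$ every subset of $\lambda$ of size $<\theta$ is small, so 1.4(2) applies.

It remains to verify (i) and (ii) of 1.5, for $\mu=\theta$, in case (a). Nothing is assumed here about $\mathrm{cf}(\kappa^{++})$.

(i) Let $X\subseteq\kappa^{++}$ have size $\le\theta$. As $\mathrm{cf}(\kappa^+)>\theta$, each set $X\cap\beta$ with $\beta<\kappa^{++}$ is covered by a set in $V$ of $V$-cardinality $\kappa$. There are at most $\theta$ distinct sets $X\cap\beta$, and every small subset of $X$ is contained in one of them. Now use $(\dagger)$.

(ii) By passing to a subsequence, we may assume that we are given a strictly increasing sequence $\langle x_\xi:\xi<\theta^+\rangle$ of nonzero ordinals below $\kappa^{++}$. We use coherent filtrations, as in Shelah's construction of partial squares [Sh 351, §4].

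Fix in $V$ surjections $e_\beta:\kappa^+\to\beta$ for $0<\beta<\kappa^{++}$. For $0<\alpha<\beta$ there is in $V$ a club of $\gamma<\kappa^+$ such that
$$\alpha\in e_\beta[\gamma]\quad\text{and}\quad e_\beta[\gamma]\cap\alpha=e_\alpha[\gamma].$$
Since $\mathrm{cf}(\kappa^+)>\theta^+$, a single $\gamma$ works for all pairs $x_\eta<x_\xi$. Put $Y_\xi=e_{x_\xi}[\gamma]\in V$ and $o_\xi=\mathrm{otp}(Y_\xi)<\kappa^+$. For $\eta<\xi$, the ordinal $x_\eta$ is the $o_\eta$-th element of $Y_\xi$.

The $o_\xi$ are bounded in $\kappa^+$. By $(\dagger)$ there is a small $Z\in V$ such that $B=\{\xi:o_\xi\in Z\}$ has size $\theta^+$. For each $\xi\in B$, the small set $\{y\in Y_\xi:\mathrm{otp}(Y_\xi\cap y)\in Z\}$ contains $\{x_\eta:\eta\in B\cap\xi\}$. $\bigstar_{1.0}$

## §2. On failure of guessing with the successor preserved

**Theorem 2.0.** If a supercompact cardinal with a measurable above it is consistent, *then* it is consistent that there are $V\subseteq W$ and $\kappa$ such that:

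- (i) in $V$, $\kappa$ is strongly inaccessible and $2^\kappa=\kappa^{+3}$;
- (ii) in $W$, $\kappa$ is a cardinal of cofinality $\aleph_0$, and $(\kappa^+)^V$ is preserved;
- (iii) $V$ and $W$ have the same bounded subsets of $\kappa$;
- (iv) there is no guessing club.

Say that a set $X$ of ordinals is *thin over* a model $V_0$ if $X\cap Y$ is finite for all $Y\in V_0$ with $|Y|^{V_0}\le\kappa$. Sets of this kind were used by Gitik and Golshani [GiGo] to produce Cohen reals over inner models. The next lemma turns a thin set into a failure of guessing. The technique of altering a Cohen generic on a sparse set is Woodin's (see [Cu, §25]).

**Lemma 2.1.** Assume that:

- (i) $V_0\subseteq W_0$ have the same $V_\kappa$, and in $W_0$ the continuum hypothesis holds and $\kappa$ is strongly inaccessible;
- (ii) $\nu\ge\kappa$, and $X\in W_0$ is an uncountable subset of $\nu$ which is thin over $V_0$;
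- (iii) $G$ is $\mathrm{Add}(\kappa,\nu)$-generic over $W_0$, and $W\supseteq W_0[G]$ has the same $V_\kappa$ as $W_0$;
- (iv) $W$ contains an increasing sequence $\langle\kappa_n:n<\omega\rangle$, cofinal in $\kappa$ and almost contained in every club of $\kappa$ from $W_0[G]$.

*Then* there is $G'\in W$, generic over $V_0$ for $\mathrm{Add}(\kappa,\nu)^{V_0}$, such that the pair $V_0[G']\subseteq W$ has no guessing club.

**Proof.** In $W$, list a nonprincipal ultrafilter on $\omega$ as $\{A_x:x\in X\}$, allowing repetitions. Let $g=\bigcup G$. Define $g':\nu\times\kappa\to\kappa$ to agree with $g$, except that
$$g'(x,\kappa_n)=\kappa_{n+1}\qquad\text{if }x\in X\text{ and }n+1\notin A_x.$$
Let $G'$ be the filter of all $p\in\mathrm{Add}(\kappa,\nu)^{V_0}$ with $p\subseteq g'$.

**Fact 2.1.a.** $G'$ is generic over $V_0$.

**Proof.** Let $I\in V_0$ be a maximal antichain. By the $\kappa^+$-cc, $I\subseteq\mathrm{Add}(\kappa,Y)$ for some $Y\in V_0$ with $|Y|^{V_0}=\kappa$. The poset $\mathrm{Add}(\kappa,Y)$ is the same in $V_0$ and $W_0$, so $I$ is maximal in $W_0$ as well. The set $F=X\cap Y$ is finite.

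For a finite partial function $s$ from $F\times\kappa$ to $\kappa$, let $g^s$ be $g$ overwritten by $s$. It is generic over $W_0$, so it extends a member of $I$. By taking closure points we get a club in $W_0[G]$ of ordinals $\delta<\kappa$ with the following property: for every finite partial $s$ from $F\times\delta$ to $\delta$, the function $g^s\restriction(Y\times\delta)$ extends a member of $I$.

Choose $m\in\bigcap_{x\in F}A_x$ so large that $\delta=\kappa_m$ is in this club. Inside $Y\times\delta$, the function $g'$ differs from $g$ only at points $(x,\kappa_n)$ with $x\in F$, $n<m$ and $n+1\notin A_x$. At such a point $n+1\ne m$, so the new value $\kappa_{n+1}$ is below $\delta$. Thus $g'$ agrees on $Y\times\delta$ with $g^s$ for some $s$ as above, and $G'$ meets $I$. $\bigstar_{2.1.a}$

So $\kappa$ is strongly inaccessible in $V_0[G']$. For $x\in X$, this model contains the club
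$$D_x=\{\delta<\kappa:g'(x,\alpha)<\delta\text{ for all }\alpha<\delta\}.$$
If $n+1\notin A_x$, then $D_x\cap(\kappa_n,\kappa_{n+1}]=\emptyset$. Suppose that an unbounded $C\subseteq\kappa$ in $W$ were almost contained in every $D_x$. Then the infinite set $\{n+1:C\cap(\kappa_n,\kappa_{n+1}]\ne\emptyset\}$ would be almost contained in every member of the ultrafilter, which is impossible. $\bigstar_{2.1}$

**Proof of 2.0.** By Laver's theorem [La] we may work in a model $W_0$ of CH in which $\Lambda>\kappa$ carries a normal measure $U$, and $\kappa$ is supercompact and remains so after any $\kappa$-directed closed forcing. We shall find an inner model $V_0$ with a thin subset of its $\kappa^{+3}$.

Let $\chi$ be large and regular. Choose $M_n\prec H(\chi)$ of size $\kappa^+$, for $n<\omega$, such that
$$V_\kappa\cup(\kappa^++1)\cup\{\Lambda,U\}\subseteq M_0,\qquad M_n\cup\{M_n\}\subseteq M_{n+1}.$$
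Let $N_0$ be the transitive collapse of $\bigcup_nM_n$, and let $a_n\in N_0$ be the image of $M_n$. Then $N_0=\bigcup_na_n$, and each $a_n$ has size $\kappa^+$ in $N_0$.

Since $N_0$ embeds into $H(\chi)$, it is iterable by the image of $U$. Let $i_\xi:N_0\to N_\xi$ be the iteration maps, and let $\langle x_\xi:\xi\in\mathrm{Ord}\rangle$ be the increasing continuous sequence of critical points. Then
$$N=\bigcup_\xi(V_{x_\xi})^{N_\xi}$$
is an inner model of ZFC, with $(V_{x_\xi})^N=(V_{x_\xi})^{N_\xi}$, in which every $x_\xi$ is strongly inaccessible. It contains $V_\kappa$ and computes $\kappa^+$ correctly. Put $\sigma=(\kappa^{++})^N$, $\nu=x_{\omega_1}$ and $X=\{x_\xi:\xi<\omega_1\}$.

The set $X$ is thin over $N$. Otherwise some $Y\in N$ of $N$-cardinality $\le\kappa$ would have $Y\cap x_\xi$ cofinal in $x_\xi$ for a limit $\xi$, whereas $x_\xi>\kappa$ is regular in $N$.

**Fact 2.0.a.** For $\xi<\omega_1$, the set $(V_{x_\xi})^N$ is the union of countably many members of $N$ of $N$-cardinality $<\sigma$.

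**Proof.** Every element of $N_\xi$ has the form $i_\xi(f)(s)$, where $f\in N_0$ and $s$ is a finite sequence from $\{x_\eta:\eta<\xi\}$. There are countably many pairs $(n,s)$. For each of them, the set
$$\{h(s):h\in i_\xi(a_n)\text{ is a function defined at }s\}\cap(V_{x_\xi})^N$$
belongs to $N_\xi$ and has size $\le\kappa^+$ there. As $x_\xi$ is inaccessible in $N_\xi$, the same holds in $N$. $\bigstar_{2.0.a}$

**Fact 2.0.b.** In $W_0$ there is a filter $K$ which is generic over $N$ for $\mathrm{Col}(\sigma,<\nu)^N$.

**Proof.** We build an increasing sequence of $N$-generic filters $K_\xi\subseteq\mathrm{Col}(\sigma,<x_\xi)^N$ for $\xi\le\omega_1$.

Given $K_\xi$, the forcing $\mathrm{Col}(\sigma,[x_\xi,x_{\xi+1}))^N$ is $\sigma$-closed in $N[K_\xi]$, and its subsets in $N[K_\xi]$ have names in $(V_{x_{\xi+2}})^N$. By 2.0.a its dense open sets fall into countably many families, each lying in $N[K_\xi]$ and of size $<\sigma$ there. Each family has dense intersection, so we get a generic filter in $\omega$ steps. This gives $K_{\xi+1}$, and $K_0$ is found in the same way.

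At a limit $\xi$ take the union. It is generic because, by the $x_\xi$-cc in $N$, each maximal antichain is contained in an earlier stage. $\bigstar_{2.0.b}$

Let $V_0=N[K]$. It has the same $\kappa$-sequences of ordinals as $N$, so $X$ is thin over it. In $V_0$ we have $\nu=\kappa^{+3}=\nu^\kappa$.

Let $G$ be $\mathrm{Add}(\kappa,\nu)$-generic over $W_0$. Then $\kappa$ is measurable in $W_0[G]$, and we let $W$ be an extension of $W_0[G]$ by Prikry forcing with a normal measure on $\kappa$. The passage from $W_0$ to $W$ preserves cardinals and $V_\kappa$. Take $G'$ from 2.1, and put $V=V_0[G']$. $\bigstar_{2.0}$

## §3. On failure of guessing with all cardinals preserved

**Theorem 3.0.** Assume GCH, and let $\kappa$ be a strong cardinal with $\omega_1$ measurable cardinals above it. *Then* there are generic extensions $V\subseteq W$ such that:

- (i) in $V$, $\kappa$ is strongly inaccessible and $2^\kappa=\kappa^{+\omega_1+1}$;
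- (ii) $W$ is a set generic extension of $V$, with the same cardinals and the same bounded subsets of $\kappa$;
- (iii) $\mathrm{cf}^W(\kappa)=\aleph_0$, and every other regular cardinal of $V$ is regular in $W$;
- (iv) there is no guessing club.

We shall use the following result. A forcing with a direct extension order $\le^*$ has the *Prikry property* if every statement is decided by some direct extension of any given condition.

**Theorem C (Gitik and Shelah [GiSh]).** Assume GCH and let $\kappa$ be strong. There is a forcing iteration of size $\kappa$ after which $\kappa$ is strong, and remains strong in any further extension by a forcing with the Prikry property whose order $\le^*$ is $\kappa^+$-closed.

**Proof of 3.0.** Let $V^*$ be the model given by Theorem C. In it GCH holds from $\kappa$ on, and there is an increasing sequence $\langle\lambda_i:i<\omega_1\rangle$ of measurables above $\kappa$. Fix normal measures $U_i$ on them. Computing in $V^*$, put
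$$\mu_i=\sup(\{\kappa\}\cup\{\lambda_j:j<i\})\ \ (i\le\omega_1),\qquad\mu=\mu_{\omega_1},$$
$$\nu_i=\mu_i^{++},\qquad\mathbb C_i=\mathrm{Col}(\nu_i,<\lambda_i)\ \ (i<\omega_1).$$
Conditions in $\mathbb C_i$ are partial functions on $\lambda_i\times\nu_i$, and $c\restriction\rho$ means $c\restriction(\rho\times\nu_i)$.

We add one point below each $\lambda_i$, with supports as in Magidor [Ma], while collapsing the cardinals in $(\nu_i,\lambda_i)$. Let $\mathbb Q_i$ consist of the functions $F$ from a subset of $\lambda_i$ into $\mathbb C_i$ of one of two kinds.

- $\mathrm{dom}(F)$ is a singleton. We let $\pi(F)$ be the value of $F$.
- $\mathrm{dom}(F)\in U_i$, and $F(\rho)\restriction\rho$ does not depend on $\rho\in\mathrm{dom}(F)$. We let $\pi(F)$ be this common restriction.

Put $F'\le F$ if $\mathrm{dom}(F')\subseteq\mathrm{dom}(F)$ and $F'(\rho)\le F(\rho)$ for all $\rho\in\mathrm{dom}(F')$. By normality, any function from a set in $U_i$ into $\mathbb C_i$ has a restriction of the second kind.

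Let $\mathbb Q$ consist of those $q\in\prod_{i<\omega_1}\mathbb Q_i$ for which
$$s(q)=\{i:\mathrm{dom}(q(i))\text{ is a singleton}\}$$
is finite, ordered coordinatewise. Put $r\le^*q$ if $r\le q$ and $s(r)=s(q)$. Write $\mathbb Q[j,k)$ for the restriction to an interval of coordinates. Then $\mathbb Q\cong\mathbb Q[0,i)\times\mathbb Q[i,\omega_1)$ and $|\mathbb Q[0,i)|\le\mu_i^+$, and $\le^*$ is $\nu_j$-closed on $\mathbb Q[j,k)$.

**Fact 3.0.a.** Let $q\in\mathbb Q[j,k)$, and let $\mathcal D$ be a family of fewer than $\nu_j$ open subsets of $\mathbb Q[j,k)$ whose union is dense. *Then* there are $q'\le^*q$, $D\in\mathcal D$ and a finite $a\subseteq[j,k)$ such that every $r\le q'$ with $a\subseteq s(r)$ is in $D$.

**Proof.** For $D\in\mathcal D$ and finite $a\subseteq[j,k)$, let $D^a$ be the open set of those $p$ such that every $r\le p$ with $a\subseteq s(r)$ is in $D$. Let $\mathcal O$ be the family of all $D^a$. We first find $q^*\le^*q$ with the following property.

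$(\oplus)$ Suppose that $O\in\mathcal O$, $r\in O$, $r\le q^*$ and $i=\max(s(r)\setminus s(q))$. Then $O$ contains every $r'\le(r\restriction i)^\frown(q^*\restriction[i,k))$ with $i\in s(r')$.

We construct a $\le^*$-decreasing sequence, and write $p$ for its current term. Go through the $i\in[j,k)\setminus s(q)$ in increasing order. For each $i$, go through the at most $\mu_i^+$ pairs $(t,O)\in\mathbb Q[j,i)\times\mathcal O$.

For a given pair, ask for each $\rho\in\mathrm{dom}(p(i))$ in turn whether there are $d\le p(i)(\rho)$ and $u\le^*p\restriction(i,k)$ with
$$t^\frown\langle\{(\rho,d)\}\rangle^\frown u\in O.$$
If so, replace $p(i)(\rho)$ by $d$ and $p\restriction(i,k)$ by $u$. After all $\rho$ have been treated, shrink $\mathrm{dom}(p(i))$ to a set in $U_i$ on which the answer is constant and $p(i)$ is a condition.

Coordinate $l$ is changed only at stages $i\le l$, and fewer than $\nu_l$ times in all. So lower bounds exist throughout, and we let $q^*$ be the result.

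If $r$ is as in $(\oplus)$, then the answer for $(r\restriction i,O)$ was positive at the point in the domain of $r(i)$. Hence it was positive at every point of $\mathrm{dom}(q^*(i))$. As $O$ is open, $(\oplus)$ follows.

Since $D\subseteq D^\emptyset$, we may choose $r\le q^*$, $D$ and $a$ with $r\in D^a$ and $|s(r)|$ minimal. Suppose that $s(r)\ne s(q)$, and let $i=\max(s(r)\setminus s(q))$. By $(\oplus)$, the condition $(r\restriction i)^\frown(q^*\restriction[i,k))$ lies in $D^{a\cup\{i\}}$, contradicting minimality. So $q'=r$ is as required. $\bigstar_{3.0.a}$

The conditions $r$ with $a\subseteq s(r)$ are dense. Applying 3.0.a to the sets of conditions forcing a statement and forcing its negation, we see that $\mathbb Q[j,k)$ has the Prikry property. So it adds no subsets of $\mu_j^+$. Let $W_0=V^*[G_{\mathbb Q}]$ be a generic extension by $\mathbb Q$. In $W_0$ the cardinal $\kappa$ is strong and $2^\kappa=\kappa^+$.

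**Fact 3.0.b.** Every cardinal of $V^*$ outside the intervals $(\nu_i,\lambda_i)$ is a cardinal of $W_0$.

**Proof.** Cardinals up to $\kappa^{++}$ and above $\mu^+$ are clearly preserved. It remains to consider $\mu_i$, $\mu_i^+$ and $\mu_i^{++}$ for $0<i\le\omega_1$.

The forcing $\mathbb Q[i,\omega_1)$ adds no subsets of $\mu_i^+$, hence no new nice $\mathbb Q[0,i)$-names for such subsets. So it suffices to show that $\mathbb Q[0,i)$ preserves these three cardinals. It preserves $\mu_i^{++}$ by its size.

Suppose that $i=j+1$. Below a condition $q$ with $j\in s(q)$, the forcing is a cone in $\mathbb Q[0,j)\times\mathbb C_j$. This is $\lambda_j$-cc, and $\lambda_j=\mu_i$.

Suppose that $i$ is a limit. Then $\mu_i$ is a limit of preserved cardinals, and it is singular. If $\mu_i^+$ were collapsed, it would get cofinality $\le\mu_j$ for some $j<i$. Since $|\mathbb Q[0,j)|\le\mu_j^+$, it would have cofinality $\le\mu_j^+$ already after forcing with $\mathbb Q[j,i)$.

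Apply 3.0.a to the set of conditions in $\mathbb Q[j,i)$ deciding a given name for an ordinal, getting $q'$ and $a$. Restricting $q'(l)$ to a singleton for each $l\in a$ yields at most $\mu_i$ conditions. They are predense below $q'$, and each decides the name. By the $\nu_j$-closure of $\le^*$, any $\mu_j^+$ names for ordinals can therefore be confined, by a direct extension, to a set in $V^*$ of size $\mu_i$. This is a contradiction. $\bigstar_{3.0.b}$

**Fact 3.0.c.** There is a model $V_0$ between $V^*$ and $W_0$, with the same cardinals as $W_0$, in which $\mu=\kappa^{+\omega_1}$ and $\mu^\kappa=\mu^+$. Moreover, $W_0$ contains an uncountable $X\subseteq\mu$ which is thin over $V_0$.

**Proof.** The map $q\mapsto\langle\pi(q(i)):i<\omega_1\rangle$ is a projection of $\mathbb Q$ onto the full support product $\prod_i\mathbb C_i$. Indeed, it preserves order. If $c\le\pi(F)$ and $F$ is of the first kind, replace its value by $c$. If $F$ is of the second kind, restrict it to the $\rho$ with $c\restriction\rho=c$, and replace $F(\rho)$ by $F(\rho)\cup c$.

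Let $V_0$ be the resulting extension of $V^*$ by $\prod_i\mathbb C_i$. It has no new $\kappa$-sequences of ordinals, and no cardinals in the intervals $(\nu_i,\lambda_i)$. With 3.0.b this gives the first assertion.

Let $\rho_i<\lambda_i$ be the point selected by $G_{\mathbb Q}$ at coordinate $i$, and let $X=\{\rho_i:i<\omega_1\}$. Given $Y\in V^*$ of size $\le\kappa$, any $q$ can be extended so that $\mathrm{dom}(q(i))$ is disjoint from $Y\cup\mu_i$ for all $i\notin s(q)$. Hence $X$ is uncountable and thin over $V^*$, and so thin over $V_0$. $\bigstar_{3.0.c}$

To apply 2.1 we need $\kappa$ to be measurable after adding $\mu$ Cohen functions. In $W_0$, let $\mathbb P\subseteq V_\kappa$ be the Easton support iteration which begins with $\mathrm{Col}(\omega_1,2^{\aleph_0})$ and uses $\mathrm{Add}(\alpha,\alpha^{+\omega_1})$ at each strongly inaccessible $\alpha<\kappa$. Let $H*G$ be generic over $W_0$ for $\mathbb P*\mathrm{Add}(\kappa,\mu)$. The next fact is proved by Woodin's argument, presented for $\kappa^{++}$ in [Cu, §25]. We go through it since we need it for $\mu$.

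**Fact 3.0.d.** There is an extension $W_1$ of $W_0[H][G]$, by a $\kappa^{++}$-cc forcing adding no $\kappa$-sequences, in which $\kappa$ is measurable.

**Proof.** Take an extender embedding $j:W_0\to M$ with critical point $\kappa$ such that $V_{\mu+1}\subseteq M$, $j(\kappa)>\mu+1$, $M$ is closed under $\kappa$-sequences, and
$$M=\{j(f)(a):\mathrm{dom}(f)=V_\kappa,\ a\in V_{\mu+1}\}.$$
Factor $j=k\circ i$, where $i:W_0\to N$ is the ultrapower by the derived normal measure. Let $\bar\mu=(\kappa^{+\omega_1})^N$. Then $k(\bar\mu)=\mu$ and $\mathrm{crit}(k)>\kappa$.

Every element of $M$ has the form $k(f)(a)$ with $\mathrm{dom}(f)=(V_{\bar\mu+1})^N$. So if a forcing is closed up to the first $N$-inaccessible above $\kappa$, the image under $k$ of a generic filter for it generates a generic filter. The same holds for the liftings of $k$ below.

Let $G_0$ be the $\mathrm{Add}(\kappa,\bar\mu)$-generic obtained by pulling $G$ back along $k\restriction\bar\mu$. Then $k$ lifts to $N[H][G_0]\to M[H][G]$. In $W'=W_0[H][G_0]$ we have $2^\kappa=\kappa^+$, since $|\bar\mu|=\kappa^+$, and $N[H][G_0]$ is closed under $\kappa$-sequences. The remainder of $i(\mathbb P)$ is $\kappa^+$-closed in $W'$, and has only $|i(\kappa)|=\kappa^+$ maximal antichains in $N[H][G_0]$. Build a generic for it in $W'$, and transfer it along $k$. We obtain
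$$W_0[H]\xrightarrow{\ i\ }N_1\xrightarrow{\ k\ }M_1,\qquad j=k\circ i,$$
where $N_1$ is closed under $\kappa$-sequences in $W'$, and $M_1$ is closed under $\kappa$-sequences in $W_0[H][G]$.

The forcing $\mathbb R=i(\mathrm{Add}(\kappa,\mu))$ is $\kappa^+$-closed in $W'$. It is also $\kappa^{++}$-Knaster there. To see this, write conditions as $i(f)(\kappa)$ with $f:\kappa\to\mathrm{Add}(\kappa,\mu)$. Apply the $\Delta$-system lemma to the sets $\bigcup_\alpha\mathrm{dom}f(\alpha)$, which have size $\le\kappa$, and thin out so that the functions agree pointwise on the root.

The model $W_0[H][G]$ is a $\kappa^+$-cc extension of $W'$. So over it $\mathbb R$ is $\kappa^{++}$-cc and, by Easton's lemma, adds no $\kappa$-sequences. Let $W_1$ be an extension of $W_0[H][G]$ by $\mathbb R$.

Transferring the $\mathbb R$-generic along $k$ gives a function $h:j(\mu)\times j(\kappa)\to j(\kappa)$ which is generic over $M_1$ for $j(\mathrm{Add}(\kappa,\mu))$. Obtain $h'$ from $h$ by setting $h'(j(\alpha),\beta)=(\bigcup G)(\alpha,\beta)$ for $\alpha<\mu$ and $\beta<\kappa$.

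Any maximal antichain in $M_1$ is supported on some $Y\subseteq j(\mu)$ of $M_1$-cardinality $\le j(\kappa)$. Write $Y=j(f)(a)$, where $f\in W_0[H]$ maps $V_\kappa$ into $[\mu]^{\le\kappa}$. If $j(\alpha)\in Y$, then $\alpha\in\bigcup\mathrm{ran}(f)$, a set of size $\le\kappa$. By the closure of $M_1$, on $Y\times j(\kappa)$ the function $h'$ is $h$ overwritten by a single condition of $M_1$. So $h'$ extends a member of the antichain.

Thus $h'$ is generic over $M_1$, and it extends $j(p)$ for all $p\in G$. Hence $j$ lifts to $W_0[H][G]$ inside $W_1$. Since $W_1$ has no new $\kappa$-sequences, the lifted embedding yields a normal measure on $\kappa$ in $W_1$. $\bigstar_{3.0.d}$

*End of the proof of 3.0.* The models $V_0$ and $W_0$ have the same subsets of $\kappa$, so $\mathbb P\in V_0$. As $\mathbb P$ is $\kappa$-cc of size $\kappa$, the models $V_0[H]\subseteq W_0[H]$ have the same $V_\kappa$ and the same cardinals, and $X$ is thin over $V_0[H]$. Both satisfy CH.

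Let $W$ be an extension of $W_1$ by Prikry forcing with a normal measure on $\kappa$. Apply 2.1 to $V_0[H]\subseteq W_0[H]$ with $\nu=\mu$, and put $V=V_0[H][G']$. Then (iv) holds. In $V$ we have $2^\kappa=\mu^\kappa=\kappa^{+\omega_1+1}$, which gives (i).

Cardinals and $V_\kappa$ are preserved from $V_0[H]$ to $V$, and from $W_0[H]$ to $W$. Also $V$ is a model of ZFC intermediate between $V^*$ and its set generic extension $W$, so $W$ is set generic over $V$. This gives (ii).

For (iii), regular cardinals below $\kappa$ stay regular by (ii). Those in $(\kappa,\mu^+]$ are successors, so they also stay regular by (ii). Those above $\mu^+$ are preserved by every step from $V^*$ to $W$. $\bigstar_{3.0}$

**Concluding remarks 3.1.** (0) By 1.0, we have $\lambda=2^\kappa$ in both examples. In both, the failure is witnessed by $\aleph_1$ old clubs. So the covering assumption of 1.0(c) cannot be replaced by the preservation of cardinals and of all regular cardinals other than $\kappa$.

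(1) Our examples have $\theta=\aleph_0$. They show that neither bound can be raised in a theorem stated for all $\theta$. We have not shown that the bounds are sharp for each fixed uncountable $\theta$.

(2) The conclusion about the cofinalities of the non-accumulation points is proved only under the assumptions of 1.0(2). We have not tried to minimize the large cardinals used in §2 and §3.
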